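# On the existence and persistence of localized excitations in nonconvex Hamiltonian lattices of any dimension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove two theorems on nonlinear localized excitations (NLEs, or discrete breathers). Both hold in every lattice dimension, for finite-range interactions and vector displacements. Acoustic phonons are allowed, and the potential need be neither convex nor even. First, a lattice with a stable ground state and one superquadratic coordinate per cell has an NLE of period $2\pi/\omega$ for almost every $\omega$ above the phonon bands of its ground states. Second, the extremal separable NLEs of a convex homogeneous polynomial lattice persist, with the same minimal period, under all small perturbations that keep the local energy nonnegative. No transversality is assumed. As a consequence, rotation-invariant crystals with quartic central-force springs have NLEs with every sufficiently large fundamental frequency.

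## 1. Introduction

A nonlinear localized excitation is a time-periodic motion of an infinite lattice whose oscillation is confined to a bounded region, up to decaying tails [1,2]. Flach [3] described NLEs of chains as homoclinic orbits of a map for their Fourier coefficients. He argued that they survive perturbations when the homoclinic intersection is transverse, and he constructed them for Fermi–Pasta–Ulam (FPU) chains with the potential $x^{2m}$. He did not prove transversality for these solutions, and he pointed out that his map has no counterpart in higher dimensions.

Later proofs fall into three groups. The first continues nondegenerate solutions from an uncoupled limit [4,5], and includes certain models with acoustic phonons [6,7]. The second is specific to chains. It comprises center manifold reduction at small amplitude [8], continuation from the homogeneous chain for even potentials [9], and computer-assisted proofs at given parameters [10]. The third is variational. It covers chains whose anharmonic energy obeys an Ambrosetti–Rabinowitz inequality at all displacements [11,12]. It also contains the work closest to ours, by Aubry, Kopidakis and Kadelburg [13], who obtained hard breathers in any dimension for convex potentials.

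Convexity is a serious restriction. Invariance under rotations prevents the energy of a two- or three-dimensional crystal from being convex. Even in the FPU chain, breathers are found numerically beyond the convex range [14]. Without convexity, the static strain that surrounds an acoustic NLE [15] is no longer determined by the oscillation. The lattice may also contain static defects of arbitrarily large total energy, so that a bound on the action does not bound the energy.

In Section 2 we remove convexity from the existence problem, with no small parameter (Theorem 1). In Section 3 we prove persistence for homogeneous lattices in every dimension, with no nondegeneracy assumption (Theorem 2). To our knowledge these are the first existence results for large-amplitude NLEs in rotation-invariant crystals away from an uncoupled limit.

Both proofs construct periodic orbits on a large torus with an energy bound independent of its size. An estimate with exponential weights, in the manner of Agmon [16], then localizes the oscillation without any control of the decay of the static strain. For Theorem 1 the orbits come from Rabinowitz's linking construction [17], and the energy bound from Struwe's monotonicity argument [18]. For Theorem 2 we use concentration compactness [19] and a saddle-point reduction [20], and we replace transversality by Sard's theorem. Approximation by finite lattices is also used in [12,13].

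## 2. Existence of NLE solutions in hard lattices

Cells are labelled by $l\in\mathbb Z^d$, and $|l|$ is the maximum norm. The vector $X_l\in\mathbb R^n$ collects the mass-weighted displacements in cell $l$. The energy of a cell depends on its *strain*

$$(DX)_l=\sum_{|j|\le r}D_jX_{l+j}\in\mathbb R^q ,$$

where the $D_j$ are matrices, not all zero. Typical entries of the strain are on-site displacements and displacement differences along bonds. The potential energy and the equations of motion are

$$U(X)=\sum_l\Phi((DX)_l),\qquad \ddot X=-D^*\nabla\Phi(DX).\tag{1}$$

Every translation-invariant potential of finite range has this form.

We also use (1) on the tori $(\mathbb Z/L\mathbb Z)^d$. Fields on a torus are regarded as periodic fields on $\mathbb Z^d$, with unrestricted sums taken over one period. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ product and norm, $\|D\|=\sum_j\|D_j\|$, and $\langle\cdot\rangle$ for the time average. Constants $C$ never depend on $L$.

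We make two assumptions.

**(A) Stable ground state.** $\Phi$ is $C^2$ on an open set $O\ni0$ and equals $+\infty$ outside it. There is a continuous function $\Psi:O\to[0,\infty)$ with compact sublevel sets such that $\Psi(0)=0$, $|\Phi|\le C\Psi$, and $U(X)\ge\sum_l\Psi((DX)_l)$ on every torus, whenever the strains lie in $O$.

**(B) One hard coordinate.** There is a linear form $\Lambda$ on $\mathbb R^q$, with $\Lambda D_j\neq0$ for some $j$, such that
$$h(s)=\inf\{\Psi(y):y\in O,\ |\Lambda y|\ge s\}$$
satisfies $h(s)/s^2\to\infty$ as $s\to\infty$. Here $\inf\emptyset=\infty$.

The basic case is $\Psi=\Phi\ge0$. The more general form of (A) allows competing interactions.

Let $Z=\{\Psi=0\}$. A *ground state* is a field $X$ on $\mathbb Z^d$ with all strains in $Z$. Let $\Omega^2$ be the supremum, over all ground states, of the spectrum of $D^*\Phi''(DX)D$ on $\ell^2$. It is finite because $Z$ is compact. If the ground state is unique up to rigid motions, $\Omega$ is the usual upper phonon band edge.

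An *NLE* is a nonconstant time-periodic solution of (1) on $\mathbb Z^d$ such that, for some $\gamma>0$,

$$\sup_t\sum_l\Psi((DX)_l(t))<\infty,\qquad |\dot X_l(t)|\le Ce^{-\gamma|l|}.$$

Thus its energy is finite, its oscillating part is exponentially localized, and its strain approaches $Z$ at infinity.

We shall find an NLE of period $2\pi/\omega$ for almost every $\omega>\Omega$. With $X(t)=u(\omega t)$, we seek $2\pi$-periodic solutions of

$$\omega^2u''=-D^*\nabla\Phi(Du).\tag{2}$$

The first two steps use only (A).

**Step 1: a localization estimate.** Fix $\omega>\Omega$ and $E>0$. Let $u$ be a $2\pi$-periodic solution of (2), on $\mathbb Z^d$ or on a torus, with

$$\frac{\omega^2}{2}\|u'(t)\|^2+\sum_l\Psi((Du)_l(t))\le E\quad\text{for all }t.\tag{3}$$

Put $m_l=\langle|u_l'|^2\rangle$. We claim that there are $N$ and $N_0$, depending only on the lattice, $\omega$ and $E$, such that

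$$m_k\le\frac12\,(2N+1)^{-d}\sum_{|l-k|\le N}m_l\tag{4}$$

for all but at most $N_0$ sites $k$ (per period, on a torus).

We work on $\mathbb Z^d$. The velocity $v=u'$ satisfies $-\omega^2v''=M(t)v$, where $M=D^*\Phi''(Du)D$. This operator is symmetric and has range $2r$. Its entries are uniformly bounded, since the strains lie in the compact set $\{\Psi\le E\}$. Each $v_l$ has mean zero. For any finitely supported scalar weight $z$, Wirtinger's inequality therefore gives

$$\omega^2\sum_lz_l^2m_l\le\langle(z^2v,Mv)\rangle
=\langle(zv,Mzv)\rangle+\frac12\sum_{l,l'}(z_l-z_{l'})^2\langle v_l\cdot M_{ll'}v_{l'}\rangle.\tag{5}$$

Put $\mu=(\omega^2-\Omega^2)/2$. Call $k$ *quiet* if $\operatorname{dist}((Du)_l(t),Z)\le\delta$ for all $t$ and all $|l-k|\le1/\delta$. Given $N$, we can choose $\delta>0$ so that at every quiet site

$$(\xi,M(t)\xi)\le(\Omega^2+\mu)\|\xi\|^2\quad\text{for all }\xi\text{ supported in }|l-k|\le N.\tag{6}$$

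Otherwise, translate counterexamples with $\delta\to0$ to $k=0$ and take a sitewise limit $y$ of their strains. It has values in $Z$, and the spectrum of $D^*\Phi''(y)D$ reaches at least $\Omega^2+\mu$. This contradicts the definition of $\Omega$, because *a sitewise limit of strain fields is a strain field*. Indeed, each finite subsystem of $DX=y$ is solvable, since finite-dimensional subspaces are closed. A linear system with finitely many unknowns in each equation is solvable whenever its finite subsystems are.

Now take $z_l=(e^{-\gamma|l-k|}-e^{-\gamma N_1})_+$, with $\gamma\le1$ and $N=N_1+2r$. For $|l-l'|\le2r$ we have $(z_l-z_{l'})^2\le C\gamma^2e^{-2\gamma|l-k|}$, and the left side vanishes unless $|l-k|\le N$. At a quiet site, (5) and (6) give

$$\mu\sum_lz_l^2m_l\le C_1\gamma^2\sum_{|l-k|\le N}\left(z_l^2+e^{-2\gamma N_1}\right)m_l,$$

with $C_1$ independent of $\gamma$ and $N_1$. Choose $\gamma$ with $2C_1\gamma^2\le\mu$. Then

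$$(1-e^{-\gamma N_1})^2m_k\le e^{-2\gamma N_1}\sum_{|l-k|\le N}m_l,$$

which implies (4) if $N_1$ is large. This fixes $N$, and then $\delta$.

It remains to count the sites that are not quiet. Suppose the strain at $l$ leaves the $\delta$-neighborhood of $Z$. Either its distance from $Z$ at $t=0$ is at least $\delta/2$, which costs a fixed positive amount of $\Psi$, or $\langle|(Du')_l|^2\rangle\ge(\delta/4\pi)^2$. By (3), the number of sites of either kind is bounded. This proves the claim.

**Step 2: passage to the infinite lattice.** We record three facts.

(i) *A nonconstant $2\pi$-periodic solution on $\mathbb Z^d$ satisfying (3) is an NLE.* The sequence $m_l$ is bounded, and (4) holds outside a finite set. Iteration gives exponential decay of $m_l$. The equation for $v$ gives the same for $\langle|v_l''|^2\rangle$, and hence for $\sup_t|v_l|$.

(ii) *On a torus, $\max_lm_l\ge(2N_0)^{-1}\sum_lm_l$.* This follows by summing (4) over the sites where it holds.

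(iii) *Solutions satisfying (3) on tori with $L\to\infty$ have a subsequence whose velocities and strains converge at each site, uniformly in $t$, to those of a solution on $\mathbb Z^d$ satisfying (3).* The strains and $u',u'',u'''$ are uniformly bounded. Along a subsequence, $u(t)-u(0)$ converges sitewise in $C^2$, and $Du(0)$ converges to a strain field $DX^0$. The required solution is $X^0+\lim(u(t)-u(0))$. Fatou's lemma gives (3).

It therefore suffices to find solutions on arbitrarily large tori with energy bounded above and mean kinetic energy bounded below.

**Step 3: a minimax value.** Write $\lambda=\omega^2$ and fix an interval $[\lambda_1,\lambda_2]$ with $\lambda_1>\Omega^2$. On the torus let $Y_L=(\ker D)^\perp=\operatorname{ran}D^*$. All forces lie in $Y_L$, and by (A) the sublevel sets of $U$ in $Y_L$ are compact.

Choose a smooth nondecreasing $\chi$ with $\chi(s)=s$ for $s\le L$ and $\chi$ constant on $[L+1,\infty]$. Then $\tilde U=\chi(U)$ is $C^2$ on $Y_L$ and constant outside a compact set. On the Hilbert space $\mathcal H$ of even $2\pi$-periodic $H^1$ loops in $Y_L$, define

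$$K(u)=\tfrac12\langle\|u'\|^2\rangle,\qquad A_\lambda(u)=\lambda K(u)-\langle\tilde U(u)\rangle.$$

Choose $j$ and $\xi\in\mathbb R^n$ with $\Lambda D_j\xi=1$. Let $e$ be the projection onto $Y_L$ of the field that equals $\xi$ at site $j$ and vanishes elsewhere. For $L>2r$ we have $\Lambda(De)_0=1$ and $C^{-1}\le\|e\|\le|\xi|$. By (B), we can fix $S>0$ with

$$h(S/2)\ge3B,\qquad B=\lambda_2S^2|\xi|^2/4.$$

For $L\ge3B$ consider the cylinder

$$Q=\{b+se\cos t:\ b\in Y_L,\ \|b\|\le R_L,\ 0\le s\le S\}.$$

On $Q$ we have $A_\lambda\le\lambda K\le B$. On each face of $Q$ we have $A_\lambda\le0$:

- If $s=0$, then $K=0$.
- If $\|b\|=R_L$ and $R_L$ is large, then $\tilde U\ge L$ at all times.
- If $s=S$, then $|\Lambda(Db)_0+S\cos t|\ge S/2$ during at least a third of the period, whatever $b$ is. Hence $\langle\tilde U\rangle\ge B$.

Define

$$c_L(\lambda)=\inf_\varphi\max_QA_\lambda\circ\varphi,$$

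where $\varphi:Q\to\mathcal H$ runs over continuous maps equal to the identity on $\partial Q$.

To bound $c_L$ below, let $\langle u\rangle=0$ and $K(u)=\rho^2$. Then $\sup_t\|u(t)\|\le C\rho$. Since $U\ge0=U(0)$, we have $\nabla U(0)=0$. The eigenvalues of $U''(0)$ are squared phonon frequencies, hence at most $\Omega^2$. Taylor's formula and Wirtinger's inequality give $\langle\tilde U(u)\rangle\le(\Omega^2+o(1))\rho^2$ as $\rho\to0$, uniformly in $L$. We can thus fix $\rho<S\|e\|/2$ and $\alpha>0$, independent of $L$, such that $A_\lambda\ge\alpha$ on all these loops.

For admissible $\varphi$, the map $(\langle\varphi\rangle,\sqrt{K\circ\varphi})$ equals $(b,s\|e\|/2)$ on $\partial Q$. By Brouwer degree it takes the value $(0,\rho)$. Consequently

$$\alpha\le c_L(\lambda)\le B.\tag{7}$$

**Step 4: an energy bound independent of $L$.** Each $c_L$ is nondecreasing, so $\int_{\lambda_1}^{\lambda_2}c_L'\le B$. By Fatou's lemma, for almost every $\lambda$ all the $c_L$ are differentiable at $\lambda$ and $\liminf_Lc_L'(\lambda)<\infty$. Fix such a $\lambda<\lambda_2$, and restrict to a sequence $L\to\infty$ with $c_L'(\lambda)\le C_2$.

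Fix one such $L$ and write $c=c_L(\lambda)$. We claim that there are loops $u_i$ with

$$A_\lambda(u_i)\to c,\qquad \nabla A_\lambda(u_i)\to0,\qquad K(u_i)\le C_2+3.\tag{8}$$

If not, there is $\eta>0$ such that $\|\nabla A_\lambda\|\ge\eta$ wherever $K\le C_2+3$ and $|A_\lambda-c|\le\eta$. For small $\epsilon>0$ choose $\varphi$ with
$$A_\lambda\circ\varphi\le A_{\lambda+\epsilon}\circ\varphi\le c+(C_2+2)\epsilon.$$
Since $A_{\lambda+\epsilon}-A_\lambda=\epsilon K$, every point of $\varphi(Q)$ with $A_\lambda\ge c$ has $K\le C_2+2$.

Apply the flow of $-\vartheta(A_\lambda)\nabla A_\lambda/(1+\|\nabla A_\lambda\|)$, where $0\le\vartheta\le1$ is smooth, vanishes on $(-\infty,0]$ and equals one on $[\alpha,\infty)$. This flow fixes $\partial Q$ and has speed at most one. The points just described therefore keep $K\le C_2+3$ for a time $t_0$ independent of $\epsilon$. During this time each of them either falls below level $c$ or loses action at least $t_0\eta^2/(1+\eta)$. For small $\epsilon$, all of $\varphi(Q)$ ends below level $c$. This contradicts the definition of $c$ and proves (8).

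Put $E=2\lambda_2(C_2+3)$ and take $L>E$. For large $i$ we have $\langle\tilde U(u_i)\rangle\le\lambda K(u_i)<L$, so $u_i$ meets the compact set $\{U\le L\}$. Hence $u_i$ is bounded in $\mathcal H$. Since $\nabla A_\lambda$ is $\lambda$ times the identity plus a compact map, a subsequence converges to a critical point $u$ at level $c$.

This loop solves $\lambda u''=-\nabla\tilde U(u)$; even test functions suffice because both sides are even. Its conserved energy is
$$\lambda K+\langle\tilde U\rangle=2\lambda K-c\le E<L.$$
The truncation is thus inactive, and $u$ satisfies (2) and (3). Also $\lambda K(u)\ge c\ge\alpha$.

By (ii), after a translation $m_0$ is bounded below independently of $L$. By (iii) and (i), a subsequence converges to an NLE. Exhausting $(\Omega^2,\infty)$ by intervals, we have proved the following.

> **Theorem 1.** Assume (A) and (B). For almost every $\omega>\Omega$, the lattice (1) has an NLE of period $2\pi/\omega$.

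The theorem does not assert that this period is minimal. It does imply that the fundamental frequencies of NLEs form a set of infinite outer measure. Indeed, if a measurable set $\mathcal F$ contains them all, then for every $x>\Omega$

$$x\le\sum_{k\ge1}\frac1k\,\bigl|\mathcal F\cap[kx,2kx]\bigr|\le2|\mathcal F|.$$

As a first example, take the scalar nearest-neighbor FPU lattice on $\mathbb Z^d$ with

$$V(x)=\tfrac12x^2+\tfrac13K_3x^3+\tfrac14K_4x^4,\qquad K_3^2<\tfrac92K_4.\tag{9}$$

Here $Z=\{0\}$ and $\Omega=2\sqrt d$. Convexity would require $K_3^2\le3K_4$.

As a second example, take a periodic crystal in the plane or in space, with finitely many central-force bonds per cell. Let a bond of length $\varrho$ and rest length $\varrho_0>0$ have energy

$$k_0(\varrho^2-\varrho_0^2)^2,\qquad k_0>0,\tag{10}$$

where the constants may depend on the type of bond. The cell energy vanishes on all rotated copies of the crystal, but not on their average, so it is not convex. Theorem 1 applies. It also applies to nonnegative $C^2$ bond energies that vanish at $\varrho_0$ and diverge both at $\varrho=0$ and at a finite maximal length.

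## 3. Proof of persistence of NLE solutions for homogeneous lattices

Let $P$ be a convex homogeneous polynomial on $\mathbb R^q$ of even degree $p\ge4$, positive away from the origin. Put $U_0(X)=\sum_lP((DX)_l)$. We require one property of $D$.

**(C)** For some lattice vector $j_0\ne0$, the difference $X_{l+j_0}-X_l$ is a fixed linear function of finitely many strains $(DX)_{l+j}$.

This holds if the strains contain the on-site displacements, or the displacement differences along a connected network of bonds. The chains of [3] are the case $P(y)=y^p/p$, $(DX)_l=X_{l+1}-X_l$.

On $\ell^2(\mathbb Z^d;\mathbb R^n)$ define

$$\kappa=\sup_{\|a\|=1}U_0(a)>0,\qquad \mathcal M=\{a:\|a\|=1,\ U_0(a)=\kappa\}.$$

Let $G$ be the even solution of $G''=-p\kappa G^{p-1}$ with minimal period $2\pi$ and $G(0)>0$. Then $G(t+\pi)=-G(t)$, and $G'<0$ on $(0,\pi)$. Each $a\in\mathcal M$ satisfies $\nabla U_0(a)=p\kappa a$. Hence $aG(t)$ is a separable solution of the homogeneous lattice, of the kind used in [3,21].

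We shall find a solution close to one of these whenever

$$\Phi\ge0,\qquad\Phi(0)=0,\qquad\|\Phi-P\|_{C^2}\le\varepsilon\tag{11}$$

on the ball $|y|\le R=\|D\|G(0)+2$, with $\varepsilon$ small. Its strains will lie in $|y|<R-1$. Multiplying $\Phi-P$ by a cutoff with values in $[0,1]$, and changing $\varepsilon$ by a constant factor, we may assume (11) on all of $\mathbb R^q$.

Fix a small accuracy $\beta>0$. In this section constants $C$ depend only on $P$ and $D$, and $|\cdot|_\infty$ is the supremum over sites and times.

**Step 1: the spatial profiles.** For a unit vector $\theta$, let
$$T(\theta)=\nabla U_0(\theta)-pU_0(\theta)\theta$$
be the gradient of $U_0$ on the sphere. Call $\theta$ *centered* if $|\theta_l|$ is largest at $l=0$. To compare a torus field with an element of $\ell^2(\mathbb Z^d)$, we restrict it to a period cube around the origin. We need the following compactness property.

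*Let $\theta_i$ be centered unit vectors, on $\mathbb Z^d$ or on tori with $L_i\to\infty$. Suppose that $T(\theta_i)\to0$ and $U_0(\theta_i)\to c>2^{1-p/2}\kappa$. Then a subsequence converges in $\ell^2$ to a unit vector $a$ with $T(a)=0$ and $U_0(a)=c$.*

Since $U_0(\theta_i)\le C|\theta_i|_\infty^{p-2}$, a subsequence has a nonzero sitewise limit $a$. It satisfies $\nabla U_0(a)=pca$, so

$$c\|a\|^2=U_0(a)\le\kappa\|a\|^p,\qquad\text{whence}\qquad\|a\|^2>\tfrac12.$$

The same bound applies to any nonzero limit of translates of $\theta_i$. A second such limit, at diverging distance from the origin, is therefore impossible. Thus $\theta_i\to a$ uniformly, and by interpolation in $\ell^p$. It follows that $U_0(a)=c$. Hence $\|a\|=1$, and the convergence holds in $\ell^2$.

Let $\kappa_L$ be the maximum of $U_0$ on the unit sphere of the torus. It is attained in $Y_L$. Finitely supported test vectors give $\liminf\kappa_L\ge\kappa$. Applied to maximizers, the compactness property shows that $\kappa_L\to\kappa$, and that the centered elements of $\mathcal M$ form a nonempty compact set $\mathcal M_0$.

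Now put

$$\Theta=\{\theta\in Y_L:\ \|\theta\|=1,\ U_0(\theta)\ge\kappa-\delta\}.$$

There are arbitrarily small $\delta>0$, each with some $\sigma>0$, such that for all large $L$:

(a) every $\theta\in\Theta$ has a translate within $\beta$ of $\mathcal M_0$;

(b) $\|T(\theta)\|\ge\sigma$ whenever $\theta\in\Theta$ and $U_0(\theta)=\kappa-\delta$.

For (a) we use Ekeland's argument [22]. Suppose that $\theta_i$ are counterexamples with $\delta_i\to0$ and $L_i\to\infty$. Choose positive $\epsilon_i\to0$ with $\epsilon_i^2\ge\kappa_{L_i}-U_0(\theta_i)$. A maximizer $\theta_i'$ of $U_0(\theta)-\epsilon_i\|\theta-\theta_i\|$ on the sphere satisfies $\|\theta_i'-\theta_i\|\le\epsilon_i$ and $\|T(\theta_i')\|\le\epsilon_i$. The compactness property gives a contradiction.

By the same property, (b) holds if $\delta$ is small and $\kappa-\delta$ is not a critical value of $U_0$ on the unit sphere of $\ell^2(\mathbb Z^d)$. The positive critical values form a null set. To see this, note that each such value $c$ gives, by scaling, the critical value $(\frac12-\frac1p)(pc)^{-2/(p-2)}$ of the smooth functional $J(a)=\frac12\|a\|^2-U_0(a)$. The Hessian of $J$ is the identity minus a compact operator, because $P''((Da)_l)\to0$ at infinity. By the implicit function theorem, the critical set lies locally in a smooth finite-dimensional manifold. Sard's theorem on countably many such manifolds proves the assertion.

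In particular, $\Theta$ is a nonempty compact manifold with possibly empty boundary, and $T$ points inward on $\partial\Theta$.

**Step 2: three inequalities.** Put $g=p\kappa G^{p-2}$ and consider $-\phi''=\mu g\phi$ on $[0,\pi]$ with Neumann conditions. The first two eigenvalues are $0$ and $1$, with eigenfunctions $1$ and $G$. The next eigenvalue satisfies $\mu_2>p-1$. Indeed, its eigenfunction has two zeros in $(0,\pi)$, while $G'$ solves the equation with $\mu=p-1$ and has none. Sturm's comparison theorem therefore excludes $\mu_2\le p-1$.

Let $\mathcal W$ be the space of even $H^1$ loops with $\langle gw\rangle=\langle gGw\rangle=0$. The loops take values in $Y_L$ on a torus, and in $\ell^2$ on $\mathbb Z^d$. With $\|w\|_1^2=\langle\|w'\|^2\rangle$, we have

$$\langle g\|w\|^2\rangle\le\mu_2^{-1}\|w\|_1^2,\qquad \sup_t\|w(t)\|\le2\pi\|w\|_1.\tag{12}$$

Next, Banach's theorem [23] says that a symmetric multilinear form on a real Hilbert space has the same norm as its restriction to the diagonal. Hence

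$$\|U_0''(a)\|\le p(p-1)\kappa_L\|a\|^{p-2},\tag{13}$$

with $\kappa$ in place of $\kappa_L$ on $\mathbb Z^d$.

Finally, there is $c_0\in(0,1]$ such that for all $y,z\in\mathbb R^q$ and $0\le\varepsilon\le1$,

$$\langle\Phi(y+zG)\rangle\ge\langle P(zG)\rangle+c_0\Phi(y)-C\varepsilon^{1-2/p}|z|^2.\tag{14}$$

To prove this, write

$$P(z+y)+P(z-y)-2P(z)=\int_{-1}^1(1-|s|)\,\partial_s^2P(z+sy)\,ds.$$

The polynomial $\partial_s^2P(z+sy)$ is nonnegative, and its coefficient of $s^{p-2}$ is $p(p-1)P(y)$. By equivalence of norms on polynomials of degree at most $p-2$, the integral is at least $2c_0P(y)$. Since $P$ is even and $G(t+\pi)=-G(t)$, this proves (14) for $\Phi=P$, with no error term.

For general $\Phi$ the error is at most $2\varepsilon$, which suffices if $|z|\ge\varepsilon^{1/p}$. If $|z|\le\varepsilon^{1/p}$, then $\langle P(zG)\rangle\le C\varepsilon^{1-2/p}|z|^2$. Moreover $\Phi''\ge-\varepsilon$ and $\langle G\rangle=0$ give $\langle\Phi(y+zG)\rangle\ge\Phi(y)-C\varepsilon|z|^2$. As $\Phi\ge0$, (14) follows.

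**Step 3: elimination of the higher modes.** Every even loop in $Y_L$ decomposes uniquely as $u=b+aG+w$, with $a,b\in Y_L$ and $w\in\mathcal W$. With $I=\langle G'^2\rangle=p\kappa\langle G^p\rangle$, its action is

$$A(u)=\tfrac I2\|a\|^2+\tfrac12\|w\|_1^2-\langle U(b+aG+w)\rangle.$$

Let $\|a\|\le2$, $|Db|_\infty\le1$ and $\|w\|_1\le1$. By (12) and (13), the second derivative of $A$ in $w$, measured in $\|\cdot\|_1$, is at least

$$1-\frac{p-1}{\mu_2}\,\frac{\kappa_L}{\kappa}\,\|a\|^{p-2}-C\left(\varepsilon+|Db|_\infty+\|w\|_1\right).$$

We can therefore fix $\tau\in(0,\beta)$, $\nu\in(0,1)$ and $c_1>0$ such that, for small $\varepsilon$ and large $L$,

$$\partial_w^2A\ge c_1\quad\text{if}\quad\|a\|\le1+\tau,\quad|Db|_\infty\le\nu,\quad\|w\|_1\le\nu.\tag{15}$$

The same bound holds on $\mathbb Z^d$ for $\Phi=P$ and $Db\in\ell^p$.

In this region the force decomposes as

$$\nabla U(u)=\nabla U(b)+G^{p-1}\nabla U_0(a)+\mathcal R,\qquad
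\sup_t\|\mathcal R\|\le C\left(\varepsilon+|Db|_\infty+|Dw|_\infty\right).\tag{16}$$

Indeed, write $y,z,x$ for the strains of $b,aG,w$ at one site. The perturbation $\Phi-P$ contributes at most $\varepsilon(|z|+|x|)$. Inspection of monomials gives
$$|\nabla P(y+z+x)-\nabla P(y)-\nabla P(z)|\le C(|y|+|x|)(|z|+|x|).$$
Since $z$ and $x$ are bounded in $\ell^2$, (16) follows.

Restrict the static part by $U(b)\le\eta$. Then $|Db|_\infty\le C(\eta+\varepsilon)^{1/p}$. Nonnegativity and Taylor's formula give $|\nabla\Phi|^2\le C\Phi$ on the unit ball, so $\|\nabla U(b)\|\le C\sqrt\eta$. The middle term of (16) is orthogonal to $\mathcal W$. We can thus fix $\eta>0$ such that, for small $\varepsilon$, we have $|Db|_\infty\le\nu$ and $\|\partial_wA|_{w=0}\|<c_1\nu$.

By (15), $A$ then has a unique minimizer over $\|w\|_1\le\nu$, and this minimizer is interior. By the implicit function theorem,

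$$F(b,s,\theta)=\min_{\|w\|_1\le\nu}A(b+s\theta G+w)$$

is $C^1$ on $\mathcal Q\times\Theta$, where $\mathcal Q$ is the compact set $\{b\in Y_L:U(b)\le\eta\}\times[1-\tau,1+\tau]$. The derivatives of $F$ are the corresponding partial derivatives of $A$ at the minimizer.

**Step 4: a constrained critical point.** The function $f(s)=I(s^2/2-s^p/p)$ has its strict maximum on $s>0$ at $s=1$. Taking $w=0$ and using (14) gives

$$F(b,s,\theta)\le f(s)-c_0U(b)+C\delta+C\varepsilon^{1-2/p}.$$

For $\Phi=P$ and $b=0$ the minimizer is $w=0$. Also $|\Phi(y)-P(y)|\le\varepsilon|y|^2$, since both functions vanish to first order at zero. Therefore

$$F(0,1,\theta)\ge f(1)-C|\kappa_L-\kappa|-C\varepsilon.$$

Fix $\delta$ as in Step 1, with $C\delta<\frac12\min\{c_0\eta,\ f(1)-f(1\pm\tau)\}$. For small $\varepsilon$ and large $L$, there is then a number $F_*$ with

$$\max_{\partial\mathcal Q\times\Theta}F<F_*<\min_{\theta\in\Theta}F(0,1,\theta).\tag{17}$$

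It follows that at some point of $\operatorname{int}\mathcal Q\times\Theta$,

$$\partial_bF=0,\qquad\partial_sF=0,\qquad\partial_\theta F\cdot\zeta\ge0\ \text{ for every admissible }\zeta.\tag{18}$$

All tangent vectors $\zeta$ are admissible at interior points of $\Theta$. On $\partial\Theta$ we admit those that do not point outward.

Suppose there were no such point. Every point of the compact set $\{F\ge F_*\}$ would have a descent direction, which can be chosen strictly inward on $\partial\Theta$. A partition of unity gives a smooth vector field that vanishes near $\partial\mathcal Q\times\Theta$, never points out of $\Theta$, never increases $F$, and strictly decreases $F$ on $\{F\ge F_*\}$. Its flow carries $\mathcal Q\times\{\theta_0\}$ into $\{F<F_*\}$ in finite time, for any $\theta_0\in\Theta$. The $\mathcal Q$-component of this map is the identity on $\partial\mathcal Q$. By Brouwer degree it takes the value $(0,1)$, contradicting (17).

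**Step 5: the constraint is inactive.** Take any sequence of potentials with $\varepsilon_i\to0$, tori with $L_i\to\infty$, and points satisfying (18). Write $u_i=b_i+s_i\theta_iG+w_i$ for the corresponding loops. They satisfy

$$\langle\nabla U(u_i)\rangle=0,\qquad\partial_wA(u_i)=0.\tag{19}$$

Since $w_i$ and the forces lie in $Y_L$, the test loops in the second equation need not be restricted to $Y_L$. We first prove

$$|Db_i|_\infty+|Dw_i|_\infty\to0.\tag{20}$$

Translate so that $|(Db_i)_l|+\max_t|(Dw_i)_l|$ is largest at $l=0$. Along a subsequence, $s_i\theta_i\to a$, $Db_i\to Db$ and $w_i\to w$ sitewise, the last uniformly in $t$ and weakly in $H^1$. The limits obey the bounds in (15). Fatou's lemma gives $U_0(b)\le\eta$, so $Db\in\ell^p$. Equations (19) pass to the limit with $\Phi=P$ and $u=b+aG+w$. The second holds first for finitely supported test loops, and then on $\mathcal W$ by density.

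The mean stress $\Sigma=\langle\nabla P(Du)\rangle$ lies in $\ell^{p/(p-1)}$ and satisfies $D^*\Sigma=0$. By (C), $b-b_{\,\cdot+kj_0}\in\ell^p$ for every integer $k$. Hence

$$(\Sigma,Db)=(\Sigma,(Db)_{\,\cdot+kj_0})\longrightarrow0\qquad(k\to\infty),$$

so $(\Sigma,Db)=0$. (This is the usual translation argument for the vanishing of reduced $\ell^p$ cohomology.)

Put $\mathcal B(b,w)=\frac12\|w\|_1^2-\langle U_0(b+aG+w)\rangle$. Then

$$\mathcal B(0,0)+\tfrac{c_1}2\|w\|_1^2\le\mathcal B(0,w)\le\mathcal B(b,w)\le\mathcal B(b,0)\le\mathcal B(0,0)-c_0U_0(b).$$

The first and third inequalities follow from (15), since $0$ is critical for $\mathcal B(0,\cdot)$ and $w$ is critical for $\mathcal B(b,\cdot)$. The second follows from convexity of $P$ and $(\Sigma,Db)=0$. The fourth is (14) with $\varepsilon=0$. Thus $w=0$ and $Db=0$. As this applies to every subsequence, (20) follows.

By (16), $\sup_t\|\mathcal R_i\|\to0$. Equations (19), together with $\langle G^{p-1}\rangle=0$ and $\langle G^{p-1}w_i\rangle=0$, now give

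$$\|w_i\|_1^2=\bigl\langle(\nabla U(u_i),w_i-\langle w_i\rangle)\bigr\rangle=\bigl\langle(\mathcal R_i,w_i-\langle w_i\rangle)\bigr\rangle\to0.$$

Since $\langle G\rangle=0$, (16) also gives

$$\partial_\theta F\cdot T(\theta_i)=-s_i^p\langle G^p\rangle\|T(\theta_i)\|^2-s_i\bigl\langle G\,(\mathcal R_i,T(\theta_i))\bigr\rangle.$$

If $\theta_i\in\partial\Theta$, property (b) makes this negative for large $i$. That contradicts (18), because $T$ points inward. So $\theta_i$ is interior for large $i$, and $u_i$ is a critical point of $A$.

The sequence was arbitrary. Hence there are $\varepsilon_0$ and $L_0$ such that, whenever $\varepsilon\le\varepsilon_0$ and $L\ge L_0$, equation (2) with $\omega=1$ has a solution

$$u=b+s\theta G+w,\qquad\theta\in\Theta,\quad|s-1|\le\beta,\quad U(b)\le\eta,\quad|Db|_\infty+\|w\|_1\le\beta.\tag{21}$$

**Step 6: the infinite lattice.** Fix $\Phi$. It satisfies (A) with $\Psi=\Phi$. Its zeros lie in $\{P\le\varepsilon\}$, where $\Phi''$ is small, so $\Omega<1$ for small $\varepsilon$. Taylor's formula gives $U(u(t))\le U(b)+C\|\nabla U(b)\|+C$. Thus (3) holds with $E$ independent of $L$.

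Translate the solutions (21) according to (a), and let $L\to\infty$. Fact (iii) of Section 2, Fatou's lemma and compactness of $\mathcal M_0$ give a solution $X$ on $\mathbb Z^d$ and a profile $a\in\mathcal M_0$ with

$$\langle\|\dot X-aG'\|^2\rangle^{1/2}+|DX-G\,Da|_\infty\le C\beta.$$

Since $\langle G'\sin t\rangle\ne0$, the first harmonic of $\dot X$ is nonzero for small $\beta$. The minimal period is therefore $2\pi$, and $X$ is an NLE by (i). Renaming $\beta$, we obtain the second theorem.

> **Theorem 2.** Let $P$ be a convex homogeneous polynomial of degree $p\ge4$, positive away from zero, and let $D$ satisfy (C). Then $\mathcal M\neq\emptyset$, and for every $\beta\in(0,1)$ there is $\varepsilon>0$ with the following property. Every lattice (1) whose local energy satisfies (11) on the ball $|y|\le R$ has an NLE $X$ of minimal period $2\pi$, and for some $a\in\mathcal M$
> $$\langle\|\dot X-aG'\|^2\rangle^{1/2}+\sup_{l,t}|(DX)_l(t)-G(t)(Da)_l|\le\beta.$$

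Other periods follow by scaling.

The theorem covers degenerate lattices. For example, take $(DX)_l=(X_l,X_{l+1})$ and the convex form $P=\frac12y_1^4+2y_1^2y_2^2+\frac12y_2^4$. Then $U_0(a)\le\|a\|^4$, with equality exactly when $a$ is supported on two adjacent sites. The set $\mathcal M$ contains no isolated profile and connects each profile to its translates. What persists in such a case is a solution near the set, not necessarily near each of its members.

Scaling also removes the small parameter. For a fixed $\Phi$, put $\Phi_s(y)=s^{-p}\Phi(sy)$ with $s=\omega^{2/(p-2)}$. If $Y$ solves (1) for $\Phi_s$, then $X(t)=sY(\omega t)$ solves it for $\Phi$. Under the hypothesis below, $\Phi_s\to P$ in $C^2$ on bounded sets as $\omega\to\infty$.

> **Corollary.** Let $P$ and $D$ be as in Theorem 2. Suppose that $\Phi\in C^2(\mathbb R^q)$, $\Phi\ge0$, $\Phi(0)=0$, and $\Phi''(y)-P''(y)=o(|y|^{p-2})$ as $|y|\to\infty$. Then for every sufficiently large $\omega$ the lattice has an NLE of minimal period $2\pi/\omega$, with oscillation amplitude of order $\omega^{2/(p-2)}$.

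Only the leading term has to be convex. The corollary applies to (9) in every dimension. More generally, it applies to every scalar nearest-neighbor FPU lattice with a nonnegative polynomial potential of degree at least four that vanishes at zero. It also applies to every connected crystal with the springs (10), since the leading term of each bond energy is a positive multiple of the fourth power of the relative displacement. Triangular, honeycomb, fcc and bcc crystals are included, with arbitrary periodically arranged masses.

## 4. Conclusion

A stable ground state and one hard coordinate per cell suffice for the existence of NLEs, whatever the dimension, the finite interaction range and the number of components. For convex homogeneous polynomial lattices, the persistence proposed in [3] holds for the family of extremal separable solutions, in every dimension and without transversality. The perturbations may destroy convexity and evenness, and may introduce acoustic phonons.

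Some questions remain. We do not know whether the exceptional frequencies allowed by Theorem 1 actually occur, and we identify the minimal period only in the setting of Section 3. We give no decay rate for the static strain, which in a nonconvex lattice may include a localized defect. Our hypotheses exclude metastable backgrounds and breakable bonds such as those of Lennard-Jones crystals. Finally, the theorems concern existence and structural stability, and make no statement about dynamical stability.
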